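\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}
\newcommand{\vD}{\vec\Delta}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{$L^p$ Hodge theory under curvature bounds at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

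\begin{document}

\begin{abstract}
We consider complete manifolds whose Weitzenb\"ock curvature has small negative part at infinity, and whose scalar heat kernel is $O(t^{-\kappa/2})$ for large $t$, with $\kappa\ge3$. For $1<p<\infty$, we prove that the heat semigroup on forms, the Riesz transform on forms and the Hodge decomposition are each bounded on $L^p$ if and only if the $L^2$ harmonic forms lie in $L^p\cap L^{p'}$. This always happens for $\frac{\kappa}{\kappa-1}<p<\kappa$, and this range is optimal. On an oriented manifold it happens for every $p$ as soon as no non-zero $L^2$ harmonic form is exact. Neither volume doubling nor Gaussian estimates are assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $M$ be a complete Riemannian manifold, and let $\vD=dd^*+d^*d$ act on differential forms of all degrees. Let $\sH=\bigoplus_k\sH^k$ be the space of $L^2$ harmonic forms, and $\Pi$ the orthogonal projection onto $\sH$. The $L^p$ theory of $\vD$, which goes back to Strichartz \cite{Str}, revolves around three properties:
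\begin{gather}
\sup_{t>0}\|e^{-t\vD}\|_{p\to p}<\infty;\tag{$\vec H_p$}\label{Hp}\\
\text{the Riesz transform $(d+d^*)\vD^{-1/2}(I-\Pi)$ is bounded on $L^p$;}\tag{$\vec R_p$}\label{Rp}\\
\text{the projections of $L^2=\sH\oplus\overline{dC_0^\infty}\oplus\overline{d^*C_0^\infty}$ are bounded on $L^p$.}\tag{$\vec P_p$}\label{Pp}
\end{gather}
They are trivial for $p=2$. Write the Bochner formula as $\vD=\nabla^*\nabla+\sR$. When $\sR\ge0$, all three hold for $1<p<\infty$, by the work of Bakry \cite{Ba}; see also \cite{Li}. Negative curvature on a compact set is enough to destroy this: on the connected sum $\R^n\sharp\R^n$, $n\ge3$, the Riesz transform on functions is already unbounded for $p\ge n$ \cite{CD,CCH}.

What replaces Bakry's theorem when $\sR$ is only almost non-negative at infinity? Coulhon, Devyver and Sikora \cite{CDS} obtained Gaussian estimates on forms when $\sH=\{0\}$. Devyver \cite{Dev} allowed $\sH\neq\{0\}$, and proved that \eqref{Hp} follows from $\sH\subset L^p\cap L^{p'}$. He assumed volume doubling, Gaussian bounds for the scalar heat kernel, and uniform volume growth with exponent larger than $8$. He raised three further questions: the relation with the Riesz transform on forms, the $L^p$ behaviour of $e^{-t\vD}$ on $\R^n\sharp\R^n$, and the way topology governs the decay of harmonic forms of higher degree.

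The following special case of our results addresses these questions.

\begin{Thm}\label{intro}
Let $M$ be a complete connected Riemannian manifold, and $n\ge3$. Assume that $\|f\|_{\frac{2n}{n-2}}\le C\|\nabla f\|_2$ for $f\in C_0^\infty(M)$, and that the negative part of $\sR$ lies in $L^{n/2}$. For $1<p<\infty$,
\[
\eqref{Hp}\iff\eqref{Rp}\iff\eqref{Pp}\iff\sH\subset L^p\cap L^{p'}.
\]
These properties hold for $\frac n{n-1}<p<n$. If $M$ is oriented and no non-zero element of $\sH$ is exact, they hold for all $1<p<\infty$.
\end{Thm}

The word \emph{exact} is meant in the sense of de Rham, with no condition on the primitive. Since $\sH$ represents the reduced $L^2$ cohomology, the last hypothesis only depends on the bi-Lipschitz class of the metric.

\subsection{Preliminaries}

Throughout, $M$ is complete and connected, of dimension $m\ge2$. It carries a measure $\mu$ with positive $C^1$ density, which is the Riemannian measure whenever forms or Dirac operators are considered. We denote by $\Delta\ge0$ the scalar Laplacian, by $p_t$ its heat kernel, and by $p'$ the exponent conjugate to $p$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.

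Let $E$ be a Euclidean bundle of finite rank with a metric connection; it is complexified when necessary. A \emph{generalised Schr\"odinger operator} is an operator
\[
\cL=\nabla^*\nabla+\mathcal R,
\]
where $\mathcal R$ is a locally bounded field of symmetric endomorphisms of $E$. We set $\rho(x)=\|\mathcal R_-(x)\|$. Unless otherwise stated, the quadratic form $Q_\cL$ is assumed to be non-negative on $C_0^\infty(E)$. We use the Friedrichs extension, and $\Pi$ is the orthogonal projection onto $\Ker_{L^2}\cL$.

Let $\beta(\rho)$ be the infimum of the numbers $\beta>0$ for which there is a non-negative $W\in C_0^\infty(M)$ such that
\begin{equation}\label{form}
\int\rho f^2\le\beta\int\big(|\nabla f|^2+Wf^2\big),\qquad f\in C_0^\infty(M).
\end{equation}
Thus $\beta(\rho)=0$ if $\mathcal R\ge0$ outside a compact set. The condition used in \cite{CDS,Dev} is that $M$ has a positive minimal Green function $G$, and that for some compact set $K_0$,
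\begin{equation}\label{K}\tag{$K$}
\sup_{x\in M}\int_{M\setminus K_0}G(x,y)\rho(y)\,d\mu(y)<1.
\end{equation}
Our curvature hypothesis is
\begin{equation}\label{Cp}\tag{$C_p$}
\beta(\rho)<\frac4{pp'},\quad\text{or \eqref{K} holds.}
\end{equation}
We say that $\rho$ is \emph{small at infinity} if $\beta(\rho)=0$ or \eqref{K} holds. In that case \eqref{Cp} holds for all $p\in(1,\infty)$.

A \emph{zero mode} of $\cL$ is a limit in $L^2_{\rm loc}$ of sections $\phi_j\in C_0^\infty(E)$ with $Q_\cL(\phi_j)\to0$; compare \cite{PT}. The zero modes form a space $\cN\supset\Ker_{L^2}\cL$. A \emph{resonance} is a zero mode that is not in $L^2$. To exclude resonances, we shall use the condition
\begin{equation}\label{U}\tag{$U_\kappa$}
\sup_{x,y\in M}p_t(x,y)\lesssim t^{-\kappa/2},\qquad t\ge1.
\end{equation}

A \emph{Dirac operator} is an operator $D=\sum_ic(e_i)\nabla_{e_i}$ on a Clifford bundle with compatible metric and connection. Examples are $d+d^*$ and the twisted spin Dirac operators. Both $D$ and $D^2$ are essentially self-adjoint on $C_0^\infty$ \cite{Ch}, and $D^2$ is a generalised Schr\"odinger operator. Its Riesz transform is $\sgn D$, with $\sgn0=0$.

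\subsection{Our results}

The first two theorems make no assumption on the volume growth or on the heat kernel of $M$.

\begin{Thm}\label{schro}
Let $1<p<\infty$, and let $\cL$ be a non-negative generalised Schr\"odinger operator satisfying \eqref{Cp}. Then $\dim\cN<\infty$. If $\cL$ has no resonance, the following are equivalent:
\begin{itemize}
\item[(i)] $\Ker_{L^2}\cL\subset L^p\cap L^{p'}$;
\item[(ii)] $\sup_{t>0}\|e^{-t\cL}\|_{p\to p}<\infty$;
\item[(iii)] there is $\vartheta<\pi/2$ such that $\|\varphi(\cL)(I-\Pi)\|_{p\to p}\lesssim\sup|\varphi|$ for all bounded holomorphic functions $\varphi$ on $\{|\arg z|<\vartheta\}$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{dirac}
Let $D$ be a Dirac operator such that $\cL=D^2$ satisfies \eqref{Cp} and has no resonance. Then {\rm(i)--(iii)} hold if and only if $\sgn D$ is bounded on $L^p$.
\end{Thm}

Next we estimate the zero modes.

\begin{Thm}\label{decay}
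Assume \eqref{U}, and let $\cL$ be a non-negative generalised Schr\"odinger operator with $\rho$ small at infinity.
\begin{itemize}
\item[(a)] If $\kappa>2$, then $\cN\subset L^q$ for $\frac\kappa{\kappa-2}<q<\infty$. In particular there is no resonance if $\kappa>4$.
\item[(b)] If $\kappa\ge3$ and $\cL$ is the square of a Dirac operator, then $\cN\subset L^q$ for $\frac\kappa{\kappa-1}<q<\infty$. In particular there is no resonance.
\item[(c)] Let $\kappa\ge3$, $\cL=\vD$, and let $M$ be oriented. If neither $\sH^k$ nor $\sH^{m-k}$ contains a non-zero exact form, then $\sH^k\subset L^q$ for $1<q<\infty$.
\end{itemize}
\end{Thm}

Combining these theorems gives our main result.

\begin{Thm}\label{main}
Assume \eqref{U} with $\kappa\ge3$, and assume that $\|\sR_-\|$ is small at infinity. For $1<p<\infty$, each of \eqref{Hp}, \eqref{Rp}, \eqref{Pp} is equivalent to $\sH\subset L^p\cap L^{p'}$. Moreover:
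\begin{itemize}
\item[(a)] These properties hold for $\frac\kappa{\kappa-1}<p<\kappa$. They hold for all $1<p<\infty$ if $M$ is oriented and no non-zero element of $\sH$ is exact.
\item[(b)] They imply that $L^p=\sH\oplus\overline{dC_0^\infty}^{L^p}\oplus\overline{d^*C_0^\infty}^{L^p}$, and that the reduced $L^p$ cohomology of $M$ is isomorphic to $\sH$.
\item[(c)] They imply the gradient estimate
\begin{equation}\label{Gp}\tag{$\vec G_p$}
\sup_{t>0}\|\sqrt t\,(d+d^*)e^{-t\vD}\|_{p\to p}<\infty.
\end{equation}
Conversely, \eqref{Gp} implies them for all exponents strictly between $p$ and $p'$.
\end{itemize}
\end{Thm}

The range in (a) is optimal, as the following examples show.

\begin{Cor}\label{examples}
{\rm(a)} Let $M$ be oriented, of dimension $n\ge3$, with $\sR_-\in L^{n/2}$. Assume that outside a compact set, $M$ is bi-Lipschitz diffeomorphic to a disjoint union of $\ell$ flat ends $\{x\in\R^n:|x|>1\}/\Gamma_i$, where the finite groups $\Gamma_i\subset SO(n)$ act freely on the sphere. Let $1<p<\infty$.

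If $\ell=1$, then \eqref{Hp}, \eqref{Rp} and \eqref{Pp} hold. If $\ell\ge2$, each of them holds if and only if $\frac n{n-1}<p<n$. In the latter case, $e^{-t\vD}$ is uniformly bounded on $L^p$ exactly in this range in degrees $1$ and $n-1$, and for every $p$ in the other degrees.

{\rm(b)} On the Taub--NUT space, which is Ricci-flat and diffeomorphic to $\R^4$, each of the three properties holds if and only if $\frac32<p<3$.
\end{Cor}

\begin{Rem}
We do not treat $p=1$, $p=\infty$, or operators with resonances. Resonances cannot be ignored: on $\R^2\sharp\R^2$ one has $\sH=\{0\}$, but \eqref{Rp} fails for all $p\ne2$ \cite{CD}. For the criterion by exact forms we only have a partial converse, Lemma \ref{sharp}.
\end{Rem}

\subsection{Comparison with existing results in the literature}

The closest work is \cite{Dev}. Its hypotheses imply \eqref{K}, and \eqref{U} with $\kappa>8$. Under them, the implication (i)$\Rightarrow$(ii) of Theorem \ref{schro} and the estimate \eqref{Gp} are proved there. That paper also contains $L^r\to L^s$ estimates and results for $p=1$, which we do not revisit. It does not obtain the Riesz transform on forms or the Hodge decomposition. For other results under volume doubling and Gaussian bounds, see \cite{D2,CDS,Ma,MO}.

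When $\sH\ne\{0\}$, the sharp results on forms that we know of require a precise model at infinity. Guillarmou and Sher \cite{GS} analysed the Riesz transform on $k$-forms on asymptotically conical manifolds by microlocal methods, and showed that the decay of harmonic forms restricts the range of $p$. Their class of manifolds neither contains nor is contained in ours. Kr\"oncke and Petersen \cite{KP} estimated heat flows on asymptotically locally Euclidean manifolds. Corollary \ref{examples}(a) overlaps with these two papers for metrics with good asymptotics. The prototype of Theorem \ref{schro}, for scalar operators on $\R^n$, is due to Davies and Simon \cite{DS}.

On functions the theory has recently become much more complete. The Riesz transform is bounded for $1<p\le2$ on every complete manifold \cite{CJLL}; for $p>2$ and for the projection onto exact $1$-forms, see \cite{CDLY,He,HS}. We do not use these results, and we claim no novelty in degree zero.

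\subsection{Strategy for the proof}

We compare $\cL$ with $A=\cL+W$, where $W$ is as in \eqref{form}. The $L^p$ dissipativity of $A$ bounds its resolvent on compact sets, in an integrated sense. This is an $L^p$ analogue of Kato smoothness, and it replaces all information on heat kernels. The square function for $A$ is obtained by Stein's argument \cite{St}.

We return to $\cL$ by the Birman--Schwinger method, as in low energy scattering theory \cite{JK}. As in \cite{Dev}, the kernel is removed by a term of finite rank, but we choose this term with compact support. The outcome is an explicit formula for the resolvent, \eqref{formula} below. It shows that $\lambda(\cL+\lambda)^{-1}$ has weakly bounded variation, which is a known criterion for a functional calculus \cite{BdL,CDMY}. The Riesz transform follows by the duality argument of \cite{St,Ba}.

For Theorem \ref{decay}, we show that outside a compact set a harmonic form is a first derivative of a Green potential. Under the hypothesis of (c), it is a second derivative. The functional setting is that of Carron's Dirac operators which are non-parabolic at infinity \cite{Ca}. The case $\kappa=3$ uses a refined Kato inequality, in the manner of \cite{BKN,Dev}.

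\subsection{Plan of the paper}

Section 2 contains the estimates for $A$. Theorems \ref{schro} and \ref{dirac} are proved in Section 3, and Theorem \ref{decay} in Section 4. Section 5 deals with the Hodge Laplacian and the examples.

\section{Estimates for the operator $\cL+W$}

In this section $\cL$ need not be non-negative. Write $\mathcal R=\cV-\rho$, so that $\cV\ge0$. Given a non-negative $W\in C_0^\infty(M)$, not identically zero, set
\[
A=\cL+W,\qquad R_\lambda=(A+\lambda)^{-1},
\]
\[
[u]=\big(|\nabla u|^2+\la\cV u,u\ra+W|u|^2\big)^{1/2},\qquad \cE_s(u)=\int_{\{u\ne0\}}|u|^{s-2}[u]^2.
\]
Let $K$ be compact. Apply the Poincar\'e inequality to $|u|^{s/2}$ on a bounded smooth domain containing $K\cup\supp W$. This gives the first of the following inequalities, and H\"older's inequality gives the second:
\begin{equation}\label{basic}
\int_K|u|^s\lesssim\cE_s(u),\qquad\quad \|[u]\|_s^2\le\|u\|_s^{2-s}\,\cE_s(u)\quad(s\le2).
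\end{equation}
Let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|\le\theta\}$. For a function $F$ holomorphic near $\Sigma_\theta$, set
\[
\|F\|_\theta=\sup_{\Sigma_\theta}|F|+\sup_{|\phi|\le\theta}\int_0^\infty|F'(re^{i\phi})|\,dr.
\]
This norm is submultiplicative. If $\|F\|_\theta<\infty$ and $\inf|F|>0$, then $\|1/F\|_\theta<\infty$.

\begin{Pro}\label{ref}
Let $1<p<2$, and assume \eqref{Cp}. There exist $W$, $p_0\in(1,p)$ and $\theta\in(\frac\pi2,\pi)$ such that $Q_A\simeq\cE_2$ and the following hold. Here $s\in[p_0,p_0']$, $K$ is compact, $f,g\in L^2$, and the constants do not depend on $\lambda\in\Sigma_\theta$ or on $|\phi|\le\theta$.
\begin{itemize}
\item[(i)] $|\lambda|\,\|R_\lambda f\|_s\lesssim\|f\|_s$. If $s\le2$, then $|\lambda|^{1/2}\|[R_\lambda f]\|_s\lesssim\|f\|_s$.
\item[(ii)] If $\supp f\subset K$, then $|\lambda|\,\|R_\lambda f\|_s^s+\cE_s(R_\lambda f)\lesssim\|f\|_s^s$. If moreover $s\le2$, then $\|[R_\lambda f]\|_s\lesssim|\lambda|^{\frac12-\frac1s}\|f\|_s$.
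\item[(iii)] $\int_0^\infty\|R_{re^{i\phi}}f\|_{L^s(K)}^s\,r^{s-2}\,dr\lesssim\|f\|_s^s$.
\item[(iv)] $\big\|\big(\int_0^\infty[R_\lambda f]^2\,d\lambda\big)^{1/2}\big\|_p\lesssim\|f\|_p$.
\item[(v)] $\|\la\lambda R_\lambda f,g\ra\|_\theta\lesssim\|f\|_p\|g\|_{p'}$.
\end{itemize}
\end{Pro}

\begin{proof}
Suppose first that $\beta(\rho)<4/(pp')$. Choose $p_0<p$, $\beta<4/(p_0p_0')$ and $W$ so that \eqref{form} holds. By Kato's inequality $|\nabla|u||\le|\nabla u|$, we have $(1-\beta)\cE_2\le Q_A\le\cE_2$. Steps 1--3 apply to any decomposition $\mathcal R=\cV-\rho$ with $\cV\ge0$ and $\rho\geq 0$ satisfying \eqref{form}.

\smallskip
\emph{Step 1: reduction to a positive semigroup.}
We use two known facts. First, let $e^{-tB}$ be a symmetric sub-Markovian semigroup, and let $0\le\rho\le\beta B$ in the sense of forms, with $\beta<4/(ss')$. Then $e^{-t(B-\rho)}$ is positive, contractive and bounded analytic on $L^s$ \cite{LS}. Second, a semigroup with these three properties satisfies the maximal inequality on $L^s$ \cite{LX}, and its negative generator has a bounded $H^\infty$ calculus of angle less than $\pi/2$ \cite{KW}.

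Let $\mathbb S$ be the unit sphere bundle of $E$, with the product of $\mu$ and the normalised measure on the fibres. Let $e_j(x)$ be a measurable orthonormal basis of eigenvectors of $\cV(x)$, with eigenvalues $a_j(x)\ge0$. Let $\sigma_j$ be the fibrewise reflection in $e_j^\perp$, and $\nabla^h$ the horizontal gradient. The form
\[
\int_{\mathbb S}|\nabla^hF|^2+\frac14\sum_ja_j|F-F\circ\sigma_j|^2+W|F|^2,\qquad F\in C_0^\infty(\mathbb S),
\]
is closable and Markovian. Let $B$ be the associated operator. Applying \eqref{form} to $x\mapsto\|F(x,\cdot)\|_{L^2(\mathbb S_x)}$ shows that $\rho\le\beta B$.

The projection onto fibrewise linear functions commutes with parallel transport and with reflections, so it reduces $B-\rho$. For $\hat u(x,e)=\la u(x),e\ra$, the form of $B-\rho$ at $\hat u$ is $Q_A(u)/\operatorname{rank}E$, and $\|\hat u\|_2^2=\|u\|_2^2/\operatorname{rank}E$. Hence $u\mapsto\hat u$ intertwines $A$ and $B-\rho$. Also $|u(x)|\simeq\|\hat u(x,\cdot)\|_{L^s(\mathbb S_x)}$. It follows that $A$ has a bounded $H^\infty$ calculus of some angle $\vartheta_0<\pi/2$ on $L^s$ for $p_0\le s\le p_0'$, and that
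\begin{equation}\label{max}
\big\|\sup_{t>0}|e^{-tA}f|\big\|_p\lesssim\|f\|_p.
\end{equation}

\emph{Step 2: dissipativity.}
We claim that there are $c,\psi_0>0$ such that, if $u$ is in the domain of $A$ and $u,Au\in L^2\cap L^s$,
\begin{equation}\label{diss}
\operatorname{Re}\,e^{i\psi}\int\la Au,u\ra|u|^{s-2}\ge c\,\cE_s(u),\qquad|\psi|\le\psi_0.
\end{equation}
Let $\tau=\min(\max(|u|,\eps),1/\eps)$ and $\Omega=\{\eps<|u|<1/\eps\}$. Then $\tau^{s-2}u$ is in the form domain, and
\[
Q_A(u,\tau^{s-2}u)=\int\tau^{s-2}\big([u]^2-\rho|u|^2\big)+(s-2)\int_\Omega|u|^{s-3}\la\nabla_{\nabla|u|}u,u\ra.
\]
The last integrand has real part $|u|^{s-2}|\nabla|u||^2$, and modulus at most $|u|^{s-2}|\nabla u|^2$. Apply \eqref{form} to $\tau^{s/2-1}|u|$. The squared gradient of this function is $\tau^{s-2}|\nabla|u||^2$, multiplied by $s^2/4$ on $\Omega$. We obtain
\[
\operatorname{Re}Q_A(u,\tau^{s-2}u)\ge\min\Big(1-\beta,\ s-1-\frac{\beta s^2}4\Big)\int\tau^{s-2}[u]^2,
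\]
and the constant is positive because $\beta<4/(ss')$. The imaginary part is at most $|s-2|\int\tau^{s-2}[u]^2$ in modulus. Since $\tau^{s-2}|u|\le|u|+|u|^{s-1}$, we may let $\eps\to0$, and \eqref{diss} follows.

\smallskip
\emph{Step 3: proof of {\rm(i)--(v)}.}
Decrease $\psi_0$ so that $\psi_0<\min(\frac\pi3,\frac\pi2-\vartheta_0)$, and set $\theta=(\pi+\psi_0)/2$. Given $\lambda\in\Sigma_\theta$, choose $\psi=\pm\psi_0$ with $\operatorname{Re}(e^{i\psi}\lambda)\gtrsim|\lambda|$. For $u=R_\lambda f$, \eqref{diss} gives
\[
|\lambda|\,\|u\|_s^s+\cE_s(u)\lesssim\int|f|\,|u|^{s-1}.
\]
The right side is at most $\|f\|_s\|u\|_s^{s-1}$. If $\supp f\subset K$, it is also $\lesssim\|f\|_s\cE_s(u)^{1-1/s}$. Together with \eqref{basic}, this proves (i) and (ii).

Let $u_t=\exp(-te^{i\psi}A)f$. By \eqref{diss}, $-\frac d{dt}\|u_t\|_s^s\gtrsim\cE_s(u_t)$, so that
\begin{equation}\label{energy}
\int_0^\infty\cE_s(u_t)\,dt\lesssim\|f\|_s^s.
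\end{equation}
Put $a(t)=\|u_t\|_{L^s(K)}$ and $r=|\lambda|$. Writing the resolvent as a Laplace transform, we get
\[
r\|R_\lambda f\|_{L^s(K)}\le\int_0^\infty e^{-ct}a(t/r)\,dt.
\]
The norm of $r\mapsto a(t/r)$ in $L^s(dr/r^2)$ is $t^{-1/s}\|a\|_s$, and $\|a\|_s\lesssim\|f\|_s$ by \eqref{basic} and \eqref{energy}. Minkowski's inequality gives (iii).

For (iv), take $\psi=0$. The Laplace transform is bounded on $L^2(0,\infty)$, so at each point of $M$,
\[
\int_0^\infty[R_\lambda f]^2\,d\lambda\lesssim\int_0^\infty[u_t]^2\,dt\le\sup_t|u_t|^{2-p}\int_0^\infty|u_t|^{p-2}[u_t]^2\,dt.
\]
We conclude by H\"older's inequality, \eqref{max} and \eqref{energy}.

For (v), note that $\frac d{d\lambda}(\lambda R_\lambda)=AR_\lambda^2$. If $|b(r)|\le1$, the function $z\mapsto\int_0^\infty b(r)z(z+re^{i\phi})^{-2}\,dr$ is bounded on $\{|\arg z|<\frac\pi2-\psi_0\}$, uniformly in $b$ and $\phi$. Apply the functional calculus and take the supremum over $b$.

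\smallskip
\emph{Step 4: condition \eqref{K}.}
Let $\gamma<1$ be larger than the supremum in \eqref{K}, and let $\rho_\infty=\rho\mathbf 1_{M\setminus K_0}$. The series $h_0=\sum_{j\ge0}(\gamma^{-1}G\rho_\infty)^j1$ defines a $C^1$ function with $h_0\simeq1$ and $\Delta h_0=\gamma^{-1}\rho_\infty h_0$. The function $h=h_0^\gamma$ satisfies
\[
\frac{\Delta h}h=\rho_\infty+\frac{1-\gamma}\gamma|\nabla\log h|^2.
\]
For compactly supported $v$,
\[
\int|\nabla(hv)|^2\,d\mu=\int\Big(|\nabla v|^2+\frac{\Delta h}h|v|^2\Big)h^2\,d\mu.
\]
So $h^{-1}\cL h$ is a generalised Schr\"odinger operator for the measure $h^2\mu$. Its potential is $\tilde\cV-\rho\mathbf 1_{K_0}$, where $\tilde\cV=\cV+\frac{1-\gamma}\gamma|\nabla\log h|^2$. Steps 1--3 apply to it, since $\beta(\rho\mathbf 1_{K_0})=0$. The estimates carry over to $A$, because $h\simeq1$ and $[hv]^2\lesssim|\nabla v|^2+\la\tilde\cV v,v\ra+W|v|^2$.
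\end{proof}

Let $H_0^1\subset H^1_{\rm loc}$ be the completion of $C_0^\infty(E)$ for the norm $\cE_2^{1/2}$. By \eqref{basic} it does not depend on $W$. Since $M$ is complete, $H_0^1\cap L^2$ is the form domain of $A$. The operator $A$ is injective, and $A^{1/2}$ extends to a unitary map from $(H_0^1,Q_A)$ onto $L^2$. For $f\in L^2$ with compact support, let $R_0f\in H_0^1$ be the weak solution of $Au=f$. Since $A^{1/2}R_\lambda f=AR_\lambda\,A^{1/2}R_0f$, we have $R_\lambda f\to R_0f$ in $H_0^1$ as $\lambda\to0$.

\section{Proof of Theorems \ref{schro} and \ref{dirac}}

From now on $\cL\ge0$. All the properties under consideration are self-dual, and \eqref{Cp} is an open condition on $p$. We may therefore assume $p<2$. Fix $W$ and $\theta$ as in Proposition \ref{ref}. Let $w=\sqrt W$ and $K=\supp W$, and consider $B_\lambda=wR_\lambda w$ as an operator on sections over $K$.

\begin{Lem}\label{BS}
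The operators $B_\lambda$ are compact on $L^2(K)$ and on $L^p(K)$. They depend continuously in norm on $\lambda\in\Sigma_\theta\cup\{0,\infty\}$, with $B_\infty=0$. Moreover:
\begin{itemize}
\item[(i)] $\cN=\{\omega\in H_0^1:\cL\omega=0\}$, and $\cN\cap L^2=\Ker_{L^2}\cL$;
\item[(ii)] $\omega\mapsto w\omega$ is a bijection from $\cN$ onto $\Ker(I-B_0)$, so that $\dim\cN<\infty$;
\item[(iii)] if $g\in C_0^\infty(E)$ is orthogonal to $\cN$, there is $z\in H_0^1$ with $\cL z=g$.
\end{itemize}
\end{Lem}

\begin{proof}
By Rellich's theorem, $J=wA^{-1/2}:L^2\to L^2(K)$ is compact. We have $B_\lambda=J\,AR_\lambda\,J^*$, and $AR_\lambda$ tends strongly to $I$ at $0$ and to $0$ at $\infty$. This proves the first two assertions on $L^2(K)$. By Proposition \ref{ref}(ii) and \eqref{basic}, $B_\lambda$ is uniformly bounded on $L^{p_0}(K)$. Continuity and compactness on $L^p(K)$ follow by interpolation.

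The form $Q_\cL=Q_A-\|w\cdot\|_2^2$ extends to a continuous non-negative form on $H_0^1$. A sequence $\phi_j$ defining a zero mode is Cauchy in $H_0^1$. Hence $\cN$ is the null space of this form, which gives (i). Thus $\omega\in\cN$ if and only if $\omega=R_0W\omega$, which gives (ii). Finally, (iii) is the Fredholm alternative in $H_0^1$.
\end{proof}

The main estimate is the following.

\begin{Pro}\label{key}
Assume that $\cN\subset L^p\cap L^{p'}$, and let $\frac\pi2<\theta'<\theta$. For $f\in L^2\cap L^p$ with $\Pi f=0$, and $g\in L^2\cap L^{p'}$,
\begin{equation}\label{BV}
\|\la\lambda(\cL+\lambda)^{-1}f,g\ra\|_{\theta'}\lesssim\|f\|_p\|g\|_{p'}.
\end{equation}
If $\cL=D^2$ for a Dirac operator $D$, then also
\begin{equation}\label{vert}
\Big\|\Big(\int_0^\infty|D(\cL+\lambda)^{-1}f|^2\,d\lambda\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
\end{equation}
\end{Pro}

\begin{proof}
The hypothesis implies $\cN=\Ker_{L^2}\cL$. Let $P$ be the orthogonal projection of $L^2(K)$ onto $w\cN$, and $P'=I-P$. Both are bounded on $L^p(K)$. Define
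\[
A_1=\cL+wPw=A-wP'w,\qquad S_\lambda=(A_1+\lambda)^{-1}.
\]
The operator $A_1$ is self-adjoint and non-negative, and $A_1\omega=W\omega$ for $\omega\in\cN$. It is injective: if $A_1u=0$, then $u\in\cN$ and $wu=Pwu=0$, so $u=0$.

\medskip
\noindent CLAIM 1: \emph{the operators $T_\lambda=(I-P'B_\lambda)^{-1}P'$ are bounded on $L^p(K)$, uniformly in $\lambda\in\Sigma_\theta$, and}
\begin{equation}\label{S}
S_\lambda=R_\lambda+R_\lambda wT_\lambda wR_\lambda.
\end{equation}

Let $v\in L^2(K)$ satisfy $v=P'B_\lambda v$. If $\lambda\in\Sigma_\theta$, then $u=R_\lambda wv$ solves $(A_1+\lambda)u=0$. Hence $u=0$ and $v=P'wu=0$. If $\lambda=0$, then $Pv=0$. Since $P$ commutes with $B_0$, we also get $v=B_0v$, so again $v=0$. Thus $I-P'B_\lambda$ is invertible on $L^2(K)$ for all $\lambda$ in the compact set $\Sigma_\theta\cup\{0,\infty\}$.

Its adjoint is then injective on $L^{p'}(K)\subset L^2(K)$. By the Fredholm alternative, $I-P'B_\lambda$ is invertible on $L^p(K)$. The inverse is uniformly bounded by continuity, and \eqref{S} is the resolvent identity.

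\medskip
\noindent CLAIM 2: \emph{the estimates \eqref{BV} and \eqref{vert} hold with $S_\lambda$ in place of $(\cL+\lambda)^{-1}$, for all $f\in L^2\cap L^p$.}

\smallskip
Since $|Du|\lesssim[u]$, the first term of \eqref{S} is covered by Proposition \ref{ref}(iv),(v). For the second, let $F(\lambda)=\lambda\la T_\lambda wR_\lambda f,wR_{\bar\lambda}g\ra$. Observe that $\frac{p-2}p+\frac{p'-2}{p'}=0$. By H\"older's inequality and Proposition \ref{ref}(iii),
\[
\int_0^\infty|F(re^{i\phi})|\,\frac{dr}r\lesssim\int_0^\infty\|R_{re^{i\phi}}f\|_{L^p(K)}\|R_{re^{-i\phi}}g\|_{L^{p'}(K)}\,dr\lesssim\|f\|_p\|g\|_{p'}
\]
for $|\phi|\le\theta$. Let $d^2\zeta$ denote the area measure, and let $c>0$ be small. For $\lambda\in\Sigma_{\theta'}$, Cauchy's estimates give
\[
|F(\lambda)|+|\lambda F'(\lambda)|\lesssim\int_{|\zeta-\lambda|<c|\lambda|}|F(\zeta)|\,\frac{d^2\zeta}{|\zeta|^2}.
\]
Hence $\|F\|_{\theta'}\lesssim\|f\|_p\|g\|_{p'}$.

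Next, let $\Phi(\lambda)=DR_\lambda wT_\lambda wR_\lambda f$. By Proposition \ref{ref}(ii),
\[
\|\Phi(\lambda)\|_p\lesssim|\lambda|^{\frac12-\frac1p}\|R_\lambda f\|_{L^p(K)}.
\]
The function $\Phi$ is holomorphic with values in $L^p$, so it has a version that is holomorphic at almost every point of $M$. At such a point, since $p\le2$ and $|\Phi|^p$ is subharmonic,
\[
\Big(\int_0^\infty|\Phi|^2\,d\lambda\Big)^{p/2}\le\sum_{j\in\mathbb Z}2^{jp/2}\sup_{[2^j,2^{j+1}]}|\Phi|^p\lesssim\int_{\Sigma_\theta}|\zeta|^{\frac p2-2}|\Phi(\zeta)|^p\,d^2\zeta.
\]
The integral over $M$ of the right side is
\[
\lesssim\int_{\Sigma_\theta}|\zeta|^{p-3}\|R_\zeta f\|^p_{L^p(K)}\,d^2\zeta\lesssim\|f\|_p^p,
\]
again by Proposition \ref{ref}(iii). This proves Claim 2.

\medskip
We now restore the kernel. For $\omega\in\cN$ we have $S_\lambda W\omega=S_\lambda A_1\omega=\omega-\lambda S_\lambda\omega$. Define
\begin{equation}\label{Y}
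Y_\lambda\omega=(1+\lambda)S_\lambda W\omega=\omega+\lambda S_\lambda(W-1)\omega,\qquad\Gamma_\lambda=\Pi Y_\lambda:\cN\to\cN.
\end{equation}

\noindent CLAIM 3: \emph{$\inf_{\Sigma_\theta}|\det\Gamma_\lambda|>0$, and if $\Pi f=0$, then}
\begin{equation}\label{formula}
(\cL+\lambda)^{-1}f=S_\lambda f-Y_\lambda\Gamma_\lambda^{-1}\Pi S_\lambda f.
\end{equation}

Since $A_1$ is injective, $\lambda S_\lambda$ tends strongly to $0$ at $0$ and to $I$ at $\infty$. So $\Gamma_\lambda$ has the limits $I$ and $\Pi W$, which are both positive definite on $\cN$. Let $\lambda\in\Sigma_\theta$, let $\omega\in\cN\setminus\{0\}$, and let $\nu$ be the spectral measure of $\omega$ for $A_1$. Then
\[
\la\Gamma_\lambda\omega,\omega\ra=(1+\lambda)\int_{(0,\infty)}\frac x{x+\lambda}\,d\nu(x)\ne0,
\]
because the integrand stays in a sector of opening less than $\pi$. This proves the first assertion.

Let $u=(\cL+\lambda)^{-1}f$. Then $(A_1+\lambda)u=f+wPwu$, and $wPwu\in W\cN$. Thus $u=S_\lambda f+Y_\lambda\omega$ for some $\omega\in\cN$. The condition $\Pi u=0$ determines $\omega$ and gives \eqref{formula}.

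\medskip
We can now conclude. Fix an orthonormal basis $(\omega_i)$ of $\cN$; recall that $\omega_i\in L^p\cap L^{p'}$. By Claim 2 and \eqref{Y},
\[
\|\la\lambda S_\lambda f,\omega_i\ra\|_{\theta'}\lesssim\|f\|_p,\qquad\|\la Y_\lambda\omega_i,g\ra\|_{\theta'}\lesssim\|g\|_{p'}.
\]
In particular the entries of $\Gamma_\lambda$ have finite norm $\|\cdot\|_{\theta'}$. By Claim 3, so do those of $\Gamma_\lambda^{-1}$. Now \eqref{BV} follows from \eqref{formula}.

If $\cL=D^2$, then $D\omega_i=0$, so $DY_\lambda\omega_i=\lambda DS_\lambda(W-1)\omega_i$. Also $\|\Gamma_\lambda^{-1}\Pi\lambda S_\lambda f\|_2\lesssim\|f\|_p$. Hence, pointwise,
\[
|D(\cL+\lambda)^{-1}f|\lesssim|DS_\lambda f|+\|f\|_p\sum_i|DS_\lambda(W-1)\omega_i|,
\]
and \eqref{vert} follows from Claim 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schro}]
(iii)$\Rightarrow$(ii). Take $\varphi=1$ and $\varphi(z)=e^{-tz}$.

(ii)$\Rightarrow$(i). As $t\to\infty$, $e^{-t\cL}\to\Pi$ strongly in $L^2$. So $\Pi$ is bounded on $L^p$, and on $L^{p'}$ by duality. Since $\Pi$ has finite rank, $\Ker_{L^2}\cL=\Pi C_0^\infty(E)\subset L^p\cap L^{p'}$.

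(i)$\Rightarrow$(iii). There is no resonance, so \eqref{BV} holds. We recall how it yields the calculus (cf.\ \cite{BdL,CDMY}). Let $\alpha=\pi-\theta'<\vartheta<\pi/2$, and $F(\lambda)=\la\lambda(\cL+\lambda)^{-1}f,g\ra$ with $\Pi f=0$. If $\varphi$ decays like a power at $0$ and $\infty$, Cauchy's formula gives
\[
2\pi i\,\la\varphi(\cL)f,g\ra=\int_0^\infty\Big(\varphi(re^{-i\alpha})F(re^{i\theta'})-\varphi(re^{i\alpha})F(re^{-i\theta'})\Big)\frac{dr}r.
\]
Integrating $F'$ along arcs shows that $\int_0^\infty|F(re^{i\theta'})-F(re^{-i\theta'})|\,\frac{dr}r\le2\pi\|F\|_{\theta'}$. So we may replace $F(re^{-i\theta'})$ by $F(re^{i\theta'})$. By Cauchy's theorem,
\[
\Big|\int_0^R\big(\varphi(re^{-i\alpha})-\varphi(re^{i\alpha})\big)\frac{dr}r\Big|\le2\alpha\sup|\varphi|\quad\text{for all }R>0.
\]
An integration by parts then gives $|\la\varphi(\cL)f,g\ra|\lesssim\|F\|_{\theta'}\sup|\varphi|$. A general $\varphi$ is approximated by $\varphi(z)z^\eps(1+z)^{-2\eps}$. Since $\Pi$ is bounded on $L^p$ by (i), we obtain (iii).
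\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}]
If $\sgn D$ is bounded on $L^p$, then so is $\Pi=I-(\sgn D)^2$, and (i) follows as above.

Conversely, assume (i)--(iii), and let $\eta(z)=z^{1/2}/(1+z)$. The sums $\sum_j\pm\,\eta(z/(2^jt))$ are uniformly bounded on the right half-plane. By (iii) on $L^{p'}$ and Khintchine's inequality,
\[
\Big\|\Big(\sum_j|\eta(\cL/(2^jt))g|^2\Big)^{1/2}\Big\|_{p'}\lesssim\|g\|_{p'}.
\]
Integrate over $t\in[1,2]$, using Minkowski's inequality in $L^{p'/2}$. This gives
\begin{equation}\label{hor}
\Big\|\Big(\int_0^\infty|\cL^{1/2}(\cL+\lambda)^{-1}g|^2\,d\lambda\Big)^{1/2}\Big\|_{p'}\lesssim\|g\|_{p'}.
\end{equation}
By the spectral theorem,
\[
\la(\sgn D)f,g\ra=\int_0^\infty\big\la D(\cL+\lambda)^{-1}(I-\Pi)f,\ \cL^{1/2}(\cL+\lambda)^{-1}g\big\ra\,d\lambda.
\]
By \eqref{vert} and \eqref{hor}, this is $\lesssim\|f\|_p\|g\|_{p'}$ in modulus.
\end{proof}

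\section{Decay of zero modes and $L^2$ cohomology}

In this section we assume \eqref{U} with $\kappa>2$, and that $\rho$ is small at infinity. Proposition \ref{ref} then applies with $p$ as close to $1$ as we wish, for a suitable $W$.

We first derive a weak Sobolev inequality. Let $f\in H^1(M)$ and $c>\frac{2\kappa}{\kappa-2}$. Then $\|f-e^{-2\Delta}f\|_2\lesssim\|\nabla f\|_2$, and
\[
\|e^{-2\Delta}f\|_c\le\int_2^\infty\|\Delta e^{-t\Delta}f\|_c\,dt\lesssim\|\nabla f\|_2\int_2^\infty t^{-\frac12-\frac\kappa2(\frac12-\frac1c)}\,dt\lesssim\|\nabla f\|_2.
\]
Consequently,
\begin{equation}\label{sob}
\int\min(f^2,|f|^c)\lesssim\|\nabla f\|_2^2+\|\nabla f\|_2^c.
\end{equation}

Let $\cZ$ be the space of those $z\in H_0^1$ for which $\cL z$ is bounded and compactly supported. It does not depend on $W$, and it contains $\cN$. The next lemma does not require $\cL\ge0$.

\begin{Lem}\label{Z}
{\rm(i)} If $z\in\cZ$, then $\int_{\{|z|>1\}}|z|^s<\infty$ for all $s<\infty$, and $z\in L^a$ for $\frac\kappa{\kappa-2}<a<\infty$.

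{\rm(ii)} If $z\in\cZ\cap L^a$ with $a>1$, then $\nabla z\in L^q$ for $\frac{2a}{a+1}<q\le2$. In particular, $\nabla z\in L^q$ for all $z\in\cZ$ and $\frac\kappa{\kappa-1}<q\le2$.

{\rm(iii)} Let $\kappa\ge3$ and $\eps\in(0,\frac12)$. Choose $W$ by Proposition \ref{ref}, with $p$ close enough to $1$. Then, for $f$ supported in a compact set $K$ and $0<\lambda\le1$,
\[
\|R_\lambda f\|_2^2\lesssim\lambda^{-\frac12-\eps}\|f\|_2^2,\qquad\|(R_0-R_\lambda)f\|_{L^2(K)}\lesssim\lambda^{\frac12-\eps}\|f\|_2.
\]
\end{Lem}

\begin{proof}
Fix $s\in(1,\infty)$, and choose $W$ so that Proposition \ref{ref} applies to $s$. Let $f$ be supported in $K$, with $\|f\|_s\le1$. Proposition \ref{ref}(ii), and \eqref{sob} applied to $|R_\lambda f|^{s/2}$, give
\begin{equation}\label{unif}
\cE_s(R_\lambda f)+\int\min\big(|R_\lambda f|^s,|R_\lambda f|^a\big)\lesssim1\qquad\Big(\lambda>0,\ a>\frac{s\kappa}{\kappa-2}\Big).
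\end{equation}
By Fatou's lemma this also holds for $\lambda=0$. A section $z\in\cZ$ is locally bounded, by elliptic regularity. So $z=R_0f$, where $f=Az$ is bounded and compactly supported. As $s$ is arbitrary, (i) follows, and $\int|z|^{s-2}|\nabla z|^2<\infty$ for all $s>1$.

For (ii) we may assume $q<2$. The set $\{|z|>1\}$ has finite measure, and $\nabla z\in L^2$. On its complement,
\[
\int_{\{|z|\le1\}}|\nabla z|^q\le\Big(\int|z|^{s-2}|\nabla z|^2\Big)^{\frac q2}\Big(\int_{\{|z|\le1\}}|z|^{\frac{(2-s)q}{2-q}}\Big)^{1-\frac q2}.
\]
This is finite for $s$ close to $1$, since $\frac q{2-q}>a$.

For (iii), let $\|f\|_2=1$ and $u=R_\lambda f$. By \eqref{unif} with $s=2$, $\int_{\{|u|>1\}}|u|^2\lesssim1$. For $s<2$ and $a>3s$, we have $\|u\|_s^s\lesssim1/\lambda$ and $\int_{\{|u|\le1\}}|u|^a\lesssim1$. By H\"older's inequality, $\int_{\{|u|\le1\}}|u|^2\lesssim\lambda^{-\frac{a-2}{a-s}}$. The exponent tends to $-\frac12$ as $(s,a)\to(1,3)$, which proves the first estimate. The second follows from
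\[
\la(R_0-R_\lambda)f,g\ra=\int_0^\lambda\la R_\sigma f,R_\sigma g\ra\,d\sigma,\qquad\supp g\subset K.\qedhere
\]
\end{proof}

Theorem \ref{decay}(a) is contained in Lemma \ref{Z}(i). For the rest of the section, $\kappa\ge3$ and $\cL=D^2$. Then $Q_\cL(u)=\|Du\|_2^2$ on $H_0^1$, so $\cN=\{\omega\in H_0^1:D\omega=0\}$.

Let $\phi\in C_0^\infty(E)$. Then $D\phi\perp\cN$, so Lemma \ref{BS}(iii) gives a smooth $z\in\cZ$ with $D^2z=D\phi$. The section $Dz$ lies in the $L^2$ closure of $DC_0^\infty(E)$, and $\phi-Dz\in\Ker_{L^2}D$. Therefore
\begin{equation}\label{proj}
\Pi\phi=\phi-Dz,\qquad z\in\cZ,\quad\cL z=D\phi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{decay}{\rm(b)}]
Every element of $\Ker_{L^2}D$ is of the form $\Pi\phi$. By \eqref{proj} and Lemma \ref{Z}, it lies in $L^q$ for $\frac\kappa{\kappa-1}<q<\infty$. It remains to show that every $\omega\in\cN$ is in $L^2$.

\medskip
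\noindent CLAIM: \emph{$\nabla\omega\in L^q$ for some $q\in(1,\frac32)$.}

\smallskip
Where $\omega\ne0$, choose an orthonormal frame with $e_1$ along $\nabla|\omega|$. The equation $D\omega=0$ gives $|\nabla_{e_1}\omega|^2\le(m-1)\sum_{j>1}|\nabla_{e_j}\omega|^2$. Hence $|\nabla\omega|^2\ge(1+\delta)|\nabla|\omega||^2$ with $\delta=1/m$. By the Bochner formula,
\[
\Delta|\omega|\le\rho|\omega|-\delta\,\frac{|\nabla|\omega||^2}{|\omega|}\qquad\text{on }\{\omega\ne0\}.
\]
Let $\Psi(x)=(x+\eps)^{1-\delta}-\eps^{1-\delta}$. Then $x\Psi'\le\Psi$ and $x\Psi''+\delta\Psi'\ge0$. So $v=\Psi(|\omega|)$ satisfies $\Delta v\le\rho v$ where $v>0$, and hence weakly on $M$. Since $\Psi$ is Lipschitz, $v$ belongs to the space $H_0^1$ of the scalar operator $\Delta-\rho$.

Proposition \ref{ref} and Lemma \ref{Z} apply to this scalar operator. Let $\zeta\in H_0^1$ solve $(\Delta-\rho+W)\zeta=W|\omega|^{1-\delta}$. Then $(\Delta-\rho+W)(v-\zeta)\le0$, and testing against $(v-\zeta)_+$ gives $v\le\zeta$. Letting $\eps\to0$, we find $|\omega|^{1-\delta}\le\zeta$. By Lemma \ref{Z}(i), $\zeta\in L^a$ for all finite $a>3$. Thus $\omega\in L^b$ for some $b\in(1,3)$, and the claim follows from Lemma \ref{Z}(ii).

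\medskip
Now let $\phi\in C_0^\infty(E)$ with $\Pi\phi=0$. By \eqref{proj}, $\phi=Dz$ with $z\in\cZ$, and $z\in L^{q'}$ because $q'>3$. Let $\chi$ be the piecewise affine function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $\omega_\eps=\chi(|\omega|/\eps)\,\omega$. Then $\omega_\eps\in L^q$, and
\[
|D\omega_\eps|\le2|\nabla\omega|\,\mathbf 1_{\{\eps<|\omega|<2\eps\}}.
\]
As $|z||\omega_\eps|\in L^1$ and $M$ is complete, we may integrate by parts. By dominated convergence,
\[
\la\phi,\omega\ra=\lim_{\eps\to0}\la Dz,\omega_\eps\ra=\lim_{\eps\to0}\la z,D\omega_\eps\ra=0.
\]
So the linear form $\phi\mapsto\la\phi,\omega\ra$ factors through the finite rank map $\Pi$. This means that $\omega\in\Ker_{L^2}D$.
\end{proof}

\begin{Rem}
For closed and coclosed $k$-forms, one can take $\delta=1/\max(k,m-k)$ above \cite{CGH}. When $0<k<m$ and $m\geq3$, this gives $\sH^k\subset L^q$ for $q>\max\big(1,(1-\delta)\frac\kappa{\kappa-2}\big)$. For $\kappa=m$, these are the exponents found in \cite{Dev}.
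\end{Rem}

\begin{proof}[Proof of Theorem \ref{decay}{\rm(c)}]
Let $D=d+d^*$, $\omega\in\sH^k$ and $1<q<2$.

\smallskip
\emph{Step 1: compactly supported representatives.}
Suppose that $\omega'\in\sH^k$ is orthogonal to all closed $k$-forms with compact support. By Poincar\'e duality, $*\omega'\in\sH^{m-k}$ is exact, so $\omega'=0$. Likewise, an element of $\sH^k$ orthogonal to all coclosed forms with compact support is exact, and so vanishes. Since $\dim\sH^k<\infty$, there are $k$-forms $\phi,\psi\in C_0^\infty$ with
\[
d\phi=0,\qquad d^*\psi=0,\qquad\Pi\phi=\Pi\psi=\omega.
\]

\emph{Step 2: $\omega$ is a second derivative.}
The forms $D\phi$ and $D\psi$ have pure degrees $k-1$ and $k+1$. So \eqref{proj} provides $z_\pm\in\cZ$ of degrees $k\pm1$, with $Dz_-=\phi-\omega$ and $Dz_+=\psi-\omega$. Let $y=z_--z_+\in\cZ$. As the degrees of $z_-$ and $z_+$ differ,
\[
|\omega|\lesssim|\phi|+|\nabla z_-|\le|\phi|+|\nabla y|.
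\]
It is thus enough to prove that $\nabla y\in L^q$.

The form $Dy=\phi-\psi$ has compact support. It is orthogonal to $\sH$, which equals $\cN$ by (b). Choose $z_1\in\cZ$ with $D^2z_1=\phi-\psi$. Then $Dz_1$ is in the $L^2$ domain of $D$, hence in $H_0^1$. So $y-Dz_1\in\cN=\sH$. Applying \eqref{proj} to this harmonic form, we get
\[
y=\phi_0+Dz,\qquad\phi_0\in C_0^\infty,\quad z\in\cZ\text{ smooth}.
\]

\emph{Step 3: the estimate.}
Fix $\eps\in(0,1-\frac1q)$. Choose $W$ as in Lemma \ref{Z}(iii), with $p\le q$. Set $g_1=Az$ and $g_2=Ay$; both lie in $C_0^\infty$. The commutator $X=AD-DA=-c(\nabla W)$ is a bounded endomorphism with compact support. For $\lambda>0$,
\[
ADz=Dg_1+XR_0g_1,\qquad(A+\lambda)DR_\lambda g_1=Dg_1+XR_\lambda g_1.
\]
Since $DR_\lambda g_1\in L^2$ and $A$ is essentially self-adjoint, the second identity shows that $DR_\lambda g_1$ is in the domain of $A$. Subtracting the two identities and applying $R_\lambda$, we obtain
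\[
R_\lambda g_2=R_\lambda A\phi_0+DR_\lambda g_1+R_\lambda X(R_0-R_\lambda)g_1.
\]
Let $0<\lambda\le1$. By Proposition \ref{ref}(i),(ii) and Lemma \ref{Z}(iii),
\[
\|R_\lambda g_2\|_q\lesssim1+\lambda^{\frac12-\frac1q}+\lambda^{-\frac1q}\lambda^{\frac12-\eps}\lesssim\lambda^{\frac12-\frac1q-\eps}.
\]
By Proposition \ref{ref}(i) again, $\|\nabla R_\lambda^2g_2\|_q\lesssim\lambda^{-\frac1q-\eps}$, which is integrable on $(0,1)$. Finally,
\[
y=R_0g_2=R_1g_2+\int_0^1R_\lambda^2g_2\,d\lambda
\]
in $H_0^1$, and therefore $\nabla y\in L^q$.
\end{proof}

\section{The Hodge Laplacian and examples}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=d+d^*$. By Theorem \ref{decay}(b) there is no resonance. Theorems \ref{schro} and \ref{dirac} show that \eqref{Hp} and \eqref{Rp} are equivalent to $\sH\subset L^p\cap L^{p'}$. Property \eqref{Pp} implies this inclusion, because it makes $\Pi$ bounded.

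Conversely, assume \eqref{Rp}. The parts $d\vD^{-1/2}$ and $d^*\vD^{-1/2}$ of $\sgn D$ that raise and lower the degree are then bounded. Their two products are the projections $P_d$ and $P_{d^*}$ onto $\overline{dC_0^\infty}$ and $\overline{d^*C_0^\infty}$. This proves \eqref{Pp}.

Assertion (a) follows from Theorem \ref{decay}(b),(c).

(b) The range of $P_d$ in $L^p$ is closed and contains $dC_0^\infty$. For $\phi\in C_0^\infty$, let $v_\lambda=d^*(\vD+\lambda)^{-1}\phi$. This form is smooth, and it lies in $L^p$ by \eqref{Rp} and the functional calculus. The forms $dv_\lambda=\vD(\vD+\lambda)^{-1}P_d\phi$ are bounded in $L^p$. As $\lambda\to0$ they converge to $P_d\phi$ in $L^2$, hence weakly in $L^p$. Multiplying $v_\lambda$ by cut-off functions shows that $dv_\lambda\in\overline{dC_0^\infty}^{L^p}$. So the range of $P_d$ is $\overline{dC_0^\infty}^{L^p}$.

The same argument applies to $P_{d^*}$, and to the exponent $p'$. The closed forms in $L^p$ are the annihilator of $d^*C_0^\infty$, that is, the kernel of $P_{d^*}$. This kernel is $\sH\oplus\overline{dC_0^\infty}^{L^p}$, which proves (b).

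(c) We have $\sqrt tDe^{-t\vD}=(\sgn D)(t\vD)^{1/2}e^{-t\vD}$. So \eqref{Gp} follows from \eqref{Rp} and Theorem \ref{schro}(iii).

Conversely, assume \eqref{Gp}; by duality we may take $p<2$. Squaring gives $\|\vD e^{-t\vD}\|_{p\to p}\lesssim1/t$. Let $\phi\in C_0^\infty$. By \eqref{proj}, $(I-\Pi)\phi=DR_0g$ with $g\in C_0^\infty$. By the spectral theorem,
\[
\|D(R_0-R_\lambda)g\|_2^2\le Q_A\big((R_0-R_\lambda)g\big)\le\la(R_0-R_\lambda)g,g\ra.
\]
Take $\lambda=1/t$ with $t\ge1$, and $\eps=\frac14$ in Lemma \ref{Z}(iii). Then
\[
\|e^{-t\vD}(I-\Pi)\phi\|_2\le t^{-1/2}\|R_\lambda g\|_2+\|D(R_0-R_\lambda)g\|_2\lesssim t^{-1/8}.
\]
Hence $\|\vD e^{-t\vD}\phi\|_2\lesssim t^{-9/8}$. By H\"older's inequality, the integral
\[
e^{-\vD}\phi-\Pi\phi=\int_1^\infty\vD e^{-t\vD}\phi\,dt
\]
converges in $L^q$ for $p<q<2$. Moreover $e^{-\vD}\phi\in L^q$, since $\vD$ is a bounded perturbation of $A$. So $\sH\subset L^q$, while $\sH\subset L^{q'}$ by Theorem \ref{decay}(b).
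\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
The Sobolev inequality implies $(U_n)$ \cite{Va}. For a compact set $K$, it also gives $\int_{M\setminus K}\rho f^2\le C^2\|\rho\|_{L^{n/2}(M\setminus K)}\|\nabla f\|_2^2$. Hence $\beta(\rho)=0$, and Theorem \ref{main} applies.
\end{proof}

The next lemma shows that exact harmonic forms are a real obstruction.

\begin{Lem}\label{sharp}
Assume that $\mu(B(o,r))\lesssim r^\kappa$ for some $o\in M$, some $\kappa\geq2$ and all $r\ge1$. Let $\omega\in\sH\setminus\{0\}$ be the differential of a bounded smooth form $v$. Then $\omega\notin L^q$ for $q\le\frac\kappa{\kappa-1}$.
\end{Lem}

\begin{proof}
Otherwise $\omega\in L^{\kappa'}$, since $\omega\in L^2$. Let $\chi_r\geq0$ be equal to $1$ on $B(o,r)$ and to $0$ outside $B(o,2r)$, with $|d\chi_r|\lesssim1/r$. Then $\|d\chi_r\|_\kappa\lesssim1$. Since $d^*\omega=0$,
\[
\int\chi_r|\omega|^2=-\la d\chi_r\wedge v,\omega\ra\lesssim\|\omega\|_{L^{\kappa'}(M\setminus B(o,r))}.
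\]
Letting $r\to\infty$ gives $\omega=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(a) The Sobolev inequality and the reduced $L^2$ cohomology are invariant under bi-Lipschitz changes of metric. So Theorem \ref{intro} applies, and $\sH^k$ can be computed with flat ends. By \cite[Theorem 1A]{HHM}, the natural maps identify $\sH^k$ with $H^k_c(M)$ for $k<n/2$, and with a subspace of $H^k(M)$ for $k\ge n/2$.

The cross-sections of the ends have no real cohomology in degrees $1,\dots,n-2$. Hence $H_c^k(M)\to H^k(M)$ is injective for $2\le k<n/2$, and also for $k=1$ if $\ell=1$. So non-zero exact elements of $\sH^k$ can only occur for $k=1$ and $\ell\ge2$. The positive assertions now follow from Theorems \ref{main} and \ref{decay}, and from Theorem \ref{schro} applied in each degree.

If $\ell\ge2$, there is a bounded non-constant harmonic function $v$ with $dv\in L^2$ \cite{LT}. By Lemma \ref{sharp}, neither $dv$ nor $*dv$ lies in $L^q$ for $q\le\frac n{n-1}$. This gives the negative assertions.

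(b) The Taub--NUT space is Ricci-flat, and its balls of radius $r\ge1$ have volume $\simeq r^3$. So $(U_3)$ holds, by the Li--Yau estimates \cite{LY}. These estimates also give $G(x,y)\lesssim d(x,y)^{-2}+d(x,y)^{-1}$. The curvature is $O(r^{-3})$, so \eqref{K} holds, and Theorem \ref{main} gives the range $\frac32<p<3$.

The $1$-form $v$ dual to the Killing field of the circle fibration is bounded, and $dv$ is a non-zero $L^2$ harmonic form \cite{Hi}. By Lemma \ref{sharp}, the range cannot be enlarged.
\end{proof}

\end{document}
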